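# On the Data Complexity of the Continuous μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper classifies, formula by formula, the complexity of model checking for the continuous μ-calculus, the bisimulation-invariant part of weak monadic second-order logic. Every formula is equivalent to a modal formula and in AC⁰, or is expressible in propositional dynamic logic (PDL) and NL-complete, or is P-complete. Thus, unless NL = P, a continuous property can be checked in NL exactly if it can be expressed in PDL. Such a trichotomy was known for the negation-free case. The gap below NL holds for the whole μ-calculus. The gap above NL does not survive conjunction with the CTL property "every path ends", unless standard complexity classes collapse.

## 1 Introduction

In verification, a system is usually much larger than its specification. This makes the *data complexity* (or program complexity) of model checking important, that is, the cost of evaluating one fixed formula. For CTL, CTL\* and PDL this cost is bounded by NL, so these logics can be checked in small space and in parallel. For the alternation-free μ-calculus it can be P-complete [13].

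For every extension of a branching-time logic one has to ask whether this advantage survives. Kara, Weber, Lange and Schwentick [11] studied the extension by variables and named model checking on transition systems as an open direction. For a fixed formula, variables ranging over states are harmless, as an assignment fits into logarithmic space. Recursion is not harmless: the formula
$$H=\mu X.\;p\lor(\Diamond(a\land X)\land\Diamond(b\land X))$$
evaluates AND-OR circuits and is P-complete. Yet many formulas containing such recursion are easy. The real question is therefore about single formulas. Which of them can be checked in NL, and is there anything between NL and P?

We answer this for the *continuous* fragment of the μ-calculus [5], in which fixpoints are nested with conjunctions, disjunctions and diamonds, and closed formulas may be negated freely. The fragment contains PDL and is exactly the bisimulation-invariant part of weak monadic second-order logic [3, Thm. 1.1]. Figure 1 summarizes the results.

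| The formula is | Continuous fragment | Whole μ-calculus |
|---|---|---|
| modal | in AC⁰ | in AC⁰ |
| in PDL, not modal | NL-complete | NL-complete |
| not in PDL | P-complete (Thm. 5) | NL-hard (Thm. 4), with further possibilities (Thms. 11, 12) |

**Fig. 1.** Data complexity by expressibility. P-completeness is under logspace Turing reductions.

The closest earlier work is by Lutz and Sabellek [15]. They proved an AC⁰/NL/P trichotomy for ontology-mediated queries in the description logic EL. Their atomic queries are essentially the negation-free continuous formulas, and their argument analyses minimal witnesses. With negation, minimal witnesses are no longer available, and hardness may be invisible on acyclic systems. For instance, $\mathrm{EF\,AG}\,H$ says on finite acyclic systems only that a leaf with $p$ is reachable. It is nevertheless P-complete, as one sees by giving every gate of a circuit edges back to the output. Known descriptions of PDL, such as that of Carreiro and Venema [4], and Otto's test for modal definability [16] concern expressiveness and do not give such lower bounds.

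Our proof has three steps. First, we show that derivability in Horn systems remains P-hard under a strong gap promise. This is a constant-field version of the sum-check protocol [14] in the form used by Goldwasser, Kalai and Rothblum [7]. Second, we deduce that a formula which is not P-hard cannot tell a finite branching computation from certain infinite unfoldings of it. Third, we use such unfoldings to merge systems that PDL cannot distinguish into one system. We also borrow syntactic congruences [2], filtration for continuous formulas [17], and the idea of pointlike sets [9].

Section 2 fixes notation. Section 3 treats the gap below NL and Section 4 the gap above it. Section 5 shows what changes outside the continuous fragment.

## 2 Definitions

**Systems and logics.** A *system* over a finite alphabet $\Gamma$ is a directed graph with a root and with nodes labelled by letters. Successors are called children, and a node may have none. We identify a node with the system rooted at it. Unravelling and bisimilarity are as usual.

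Formulas of the μ-calculus are given by
$$\varphi::=\gamma\mid X\mid\neg\varphi\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\Diamond\varphi\mid\mu X.\varphi,$$
with the usual positivity condition. A formula is *modal* if it has no fixpoint, and *continuous* if it negates only closed formulas. PDL is generated from letters by Boolean operations and $\langle\pi\rangle\varphi$, where $\pi$ is a regular expression, or a finite automaton, over steps to a child and tests $\psi?$. Every PDL formula is equivalent to a continuous one. By the finite model property [12], equivalence on finite systems and on all systems coincide.

**Complexity.** For closed $\varphi$, let $\mathrm{MC}(\varphi)$ be the class of finite systems satisfying $\varphi$. It is always in P. It is in AC⁰ for modal formulas, and in NL for PDL formulas, since NL is closed under logspace Turing reductions [10]. NL-hardness refers to logspace many-one reductions, P-hardness to logspace Turing reductions. A class is *continuous* if it is $\mathrm{MC}(\varphi)$ for a continuous $\varphi$.

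**Normal forms.** A *program* has finitely many predicates, arranged in strata, and rules
$$P\leftarrow\tau\land\Diamond P_1\land\dots\land\Diamond P_r\qquad(r\ge0).$$
The test $\tau$ is a Boolean combination of letters and predicates from strata below that of $P$. The premises $P_i$ are from the stratum of $P$ or lower ones. The strata are evaluated in turn as least fixpoints.

**Proposition 1.** *Closed continuous formulas and predicates of programs define the same properties.*

*Proof.* Predicates translate into formulas by Bekić's principle. Conversely, put the maximal proper closed subformulas of a formula into lower strata. If the formula is a negation, it is now a test. Otherwise introduce a predicate for each remaining subformula. These predicates are the least solution of equations whose right sides are positive Boolean combinations of tests, predicates $P$ and terms $\Diamond P$. Solve the equations for the occurrences outside diamonds, treating tests and terms $\Diamond P$ as constants, and pass to disjunctive normal form. ∎

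Given a program, the *type* of a node consists of its label, the set $\mathrm{True}$ of predicates holding at it, and the set $\mathrm{Next}$ of predicates holding at some child. We consider only types that occur in some system. We write $a\to b$ if $\mathrm{True}(b)\subseteq\mathrm{Next}(a)$.

An *annotation* $g$ assigns to each node a type with the same label, such that $g(v)\to g(w)$ for every edge $(v,w)$. A *$g$-derivation* of $P$ at $v$ is a finite object defined inductively. It consists of a rule for $P$ whose test holds in $g(v)$ and, for each premise $P_i$, a $g$-derivation of $P_i$ at some child. If $g$ gives the actual types, these are the ordinary derivations. A node $v$ is *founded* if every predicate in $\mathrm{True}(g(v))$ has a $g$-derivation at $v$.

**Lemma 2.** *If all nodes are founded, then the predicates holding at each node $v$ are exactly those in $\mathrm{True}(g(v))$.*

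*Proof.* We use induction on the strata, so $g$ evaluates the relevant tests correctly. The annotated predicates hold because they have derivations.

They are also closed under the rules. Indeed, suppose the test of a rule holds in $g(v)$ and its premises are annotated at children of $v$. Then the premises belong to $\mathrm{Next}(g(v))$. As $g(v)$ is the type of some node, the head belongs to $\mathrm{True}(g(v))$. Hence no other predicates hold. ∎

**Contexts.** Let $\rho:\Gamma'\to\Gamma$. A *context* $C$ for $\rho$ is a finite system over $\Gamma$ with a childless node $\square$, the hole, and a set $\mathrm{Out}(\gamma)$ of nodes for each $\gamma\in\Gamma'$. The hole may be the root and may belong to these sets. For a finite system $Z$ over $\Gamma'$, we form $C[Z]$ as follows. Put the root of $Z$ in place of $\square$, add edges from each $\gamma$-labelled node of $Z$ to all of $\mathrm{Out}(\gamma)$, and rename the labels of $Z$ by $\rho$. We put $C^{-1}K=\{Z\mid C[Z]\in K\}$.

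A context is *plain* if $\rho$ is the identity and all sets $\mathrm{Out}(\gamma)$ are empty. We write $Z\sim_K Z'$ if $C[Z]\in K\Leftrightarrow C[Z']\in K$ for all plain $C$. For bisimulation-invariant $K$ we have a replacement principle.

> **(R)** Suppose some edges of a finite system are redirected to fresh copies of systems that are $\sim_K$-equivalent to their old endpoints. Then no old node changes its $\sim_K$-class.

To see this, first redirect the edges to disjoint copies of the old system, which preserves bisimilarity. Then exchange the copies one at a time. Likewise, duplicating or merging fresh copies of the same system changes no class.

**Lemma 3.** *(a) For $K=\mathrm{MC}(\varphi)$, the relation $\sim_K$ has finite index.*

*(b) For continuous $K$ and fixed $\rho$, there are only finitely many classes $C^{-1}K$, and they are continuous.*

*Proof.* (a) In a plain context, a play of the evaluation game that enters $Z$ stays there. So the class of $Z$ is determined by the formulas of the Fischer–Ladner closure of $\varphi$ that hold at its root.

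(b) Let the program $\Pi$ define $K$. For a map $o$ from $\Gamma'$ to sets of predicates, let $\Pi_o$ be the program over $\Gamma'$ that treats $\Diamond P$ as true at $\gamma$-labelled nodes whenever $P\in o(\gamma)$, and otherwise behaves like $\Pi$.

Consider a stratum of $\Pi$ in $C[Z]$, given the lower strata on the nodes of $C$. By Bekić's principle, its values on $C$ are the least fixpoint of the following operator. At nodes other than $\square$, apply the rules. At $\square$, take the root values of $\Pi_o$ on $Z$, where $o(\gamma)$ collects the predicates currently true somewhere in $\mathrm{Out}(\gamma)$.

Hence the root values of the finitely many programs $\Pi_o$, which do not depend on $C$, determine whether $C[Z]\in K$. ∎

## 3 The Gap Between AC⁰ and NL

**Theorem 4.** *If a μ-calculus formula $\varphi$ is not equivalent to a modal formula, then $\mathrm{MC}(\varphi)$ is NL-hard.*

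*Proof.* Write $\sim$ for $\sim_{\mathrm{MC}(\varphi)}$. For each $n$, the formula distinguishes two finite $n$-bisimilar systems, as otherwise it would be modal. Unravel them simultaneously to depth $n$ along an $n$-bisimulation. This gives two systems that have the same finite tree on top and differ only in what is attached at depth $n$.

Exchange the attached systems one at a time. Some exchange changes the truth of $\varphi$, and hence the class of every ancestor of the exchanged position. For large $n$, two ancestors have the same pair of classes before and after. We obtain a plain context $C$ whose root is not its hole, and systems $s\not\sim t$ with $C[s]\sim s$ and $C[t]\sim t$.

For a nonempty set $X$ of classes, let $f(X)$ be the class obtained by filling the hole with representatives of all members of $X$ side by side. Replacing $C$ by a power, we can assume that $X\mapsto\{f(X)\}$ is idempotent. Then every value $x$ of $f$ is a *fixed point*, meaning $f(\{x\})=x$.

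Let $B$ be a minimal set of at least two fixed points that is closed under $f$. It exists, since the classes of $s$ and $t$ are fixed points. Put $b=f(B)$ and choose $a\in B\setminus\{b\}$. By minimality, $a$ and $b$ generate $B$. So each $x\in B$ is the value $\tau_x(a,b)$ of a term in $f$, and $\tau_x(a,a)=a$. For $y_1,\dots,y_r\in\{a,b\}$, the class
$$f(\{\tau_x(a,y_i)\mid x\in B,\ 1\le i\le r\})$$
is therefore $b$ if some $y_i$ is $b$, and $a$ otherwise. This is an OR gate.

Given an acyclic graph, replace its target by a system of class $b$, its other sinks by systems of class $a$, and all remaining vertices by OR gates. The source has class $b$ iff it reaches the target. A context separating $a$ from $b$ completes a reduction from reachability or from its complement. Both are NL-hard. ∎

## 4 The Gap Between NL and P

This section proves our main result.

**Theorem 5.** *If a continuous formula $\varphi$ is not equivalent to a PDL formula, then $\mathrm{MC}(\varphi)$ is P-hard.*

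With Theorem 4 we get the classification.

**Corollary 6.** *For each continuous formula $\varphi$, one of the following holds.*

1. *It is equivalent to a modal formula, and $\mathrm{MC}(\varphi)$ is in AC⁰.*
2. *It is equivalent to a PDL formula but not to a modal one, and $\mathrm{MC}(\varphi)$ is NL-complete.*
3. *It is not equivalent to a PDL formula, and $\mathrm{MC}(\varphi)$ is P-complete.*

For the rest of the section, fix a continuous, non-modal $\varphi$ such that $\mathrm{MC}(\varphi)$ is not P-hard. We have to express $\varphi$ in PDL.

Call a class, over any alphabet, *tame* if it is continuous and decidable in logarithmic space with oracle $\mathrm{MC}(\varphi)$. Tame classes are closed under Boolean operations and under $K\mapsto C^{-1}K$. In particular, if $K$ is tame, then so are its finitely many $\sim_K$-classes. By Theorem 4, all PDL-definable classes are tame. No P-hard problem can be solved in logarithmic space with finitely many tame oracles.

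### 4.1 Horn systems with a gap

An *$n$-ary Horn system* has a finite ordered set of variables, some of which are axioms, and rules $x\leftarrow(y_1,\dots,y_n)$. The head $x$ is not an axiom and comes after its premises. One variable $x_0$, the head of some rule, is the *goal*. A variable that is neither an axiom nor a head is *dead*.

The system is *gapped* if every rule with an underivable head has derivable premises in at most two positions.

**Lemma 7.** *For every $n\ge1$ and every problem in P, there is a logspace map from inputs to gapped $n$-ary Horn systems such that the goal is derivable exactly for the positive inputs.*

*Proof.* We reduce from the value problem for layered NAND circuits [8]. Pad the layers so that their gates are indexed by $\{0,1\}^m$. Layer $0$ holds constants, and gate $z$ of layer $t+1$ has inputs $l_t(z)$ and $r_t(z)$ in layer $t$.

Fix a prime $p>n$. Let $W_t:\mathbb F_p^m\to\mathbb F_p$ be the multilinear extension of the values in layer $t$, and let $\mathrm{eq}(u,z)=\prod_i(u_iz_i+(1-u_i)(1-z_i))$. For $u,v\in\mathbb F_p^m$ and $\lambda\in\mathbb F_p$, put
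$$A(x,y)=\sum_{z\in\{0,1\}^m}\big(\mathrm{eq}(u,z)+\lambda\,\mathrm{eq}(v,z)\big)\,\mathrm{eq}(l_t(z),x)\,\mathrm{eq}(r_t(z),y),$$
$$J_{t,u,v,\lambda}(x,y)=A(x,y)\,\big(1-W_t(x)W_t(y)\big).$$
The values of $A$ are computable in logarithmic space. The polynomial $J_{t,u,v,\lambda}$ has degree at most two in each variable, and its sum over $\{0,1\}^{2m}$ is $W_{t+1}(u)+\lambda W_{t+1}(v)$.

The variables of the Horn system are claims of two kinds:

- $[t,u,v,a,b]$ claims that $W_t(u)=a$ and $W_t(v)=b$.
- $[t,u,v,\lambda,s,c]$, for $s\in\mathbb F_p^i$ with $i\le2m$, claims that $\sum_{w\in\{0,1\}^{2m-i}}J_{t,u,v,\lambda}(s,w)=c$.

There are polynomially many claims, since $p$ is constant. The axioms are the true claims $[0,u,v,a,b]$, which can be recognized in logarithmic space. The rules are as follows.

1. $[t+1,u,v,a,b]$ has one rule, with premises $[t,u,v,\lambda,\varepsilon,a+\lambda b]$ for $\lambda=1,\dots,n$.
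2. If $|s|<2m$, then $[t,u,v,\lambda,s,c]$ has a rule for each polynomial $f$ of degree at most two with $f(0)+f(1)=c$. Its premises are $[t,u,v,\lambda,(s,h),f(h)]$ for $h=1,\dots,n$.
3. $[t,u,v,\lambda,(x,y),c]$ has a rule for each pair $(a,b)$ with $A(x,y)(1-ab)=c$. All its premises are $[t,x,y,a,b]$.

The rules are acyclic, and every true claim other than an axiom has a rule with only true premises.

Consider a rule with a false head. In case 1, at most one premise is true, as a nonzero linear polynomial has at most one root. In case 2, $f$ differs from the polynomial $\sum_wJ_{t,u,v,\lambda}(s,X,w)$, so at most two premises are true. In case 3, none is true.

By induction, the derivable claims are the true ones, and the system is gapped. The goal is $[t,z,z,1,1]$ for the output gate $z$ in the last layer $t\ge1$. ∎

### 4.2 Sparse unfoldings

Let $K$ be a tame class over $\Gamma$, and let $E$ be a finite set of new letters. A *gadget* is a finite system over $\Gamma\cup E$ whose $E$-labelled nodes, the *exits*, are childless and different from the root. To replace an exit by a set of nodes means to give its parents edges to all these nodes instead.

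A *gadget family* consists of

- a finite set $B$ of sorts,
- for each $\beta\in B$, a $\sim_K$-class $\theta_\beta$ and a gadget $Z_\beta$, and
- for each $e\in E$, a sort $\sigma(e)$ and a system $c_e\in\theta_{\sigma(e)}$.

We require that replacing every exit $e$ of $Z_\beta$ by $c_e$ yields a member of $\theta_\beta$. By (R), the same then holds for any other members of these classes.

A *sparse solution* is a family $(\mathcal F_\beta)_{\beta\in B}$ of sets of trees with the following property. Each member of $\mathcal F_\beta$ arises from the unravelling of $Z_\beta$ by replacing at most two exits $e$ by the unravelling of $c_e$, and every other exit $e$ by a nonempty set of members of $\mathcal F_{\sigma(e)}$.

**Lemma 8.** *Every gadget family has a sparse solution such that each $\theta_\beta$ contains a finite system bisimilar to a member of $\mathcal F_\beta$.*

*Proof.* Fix a program in which each $\sim_K$-class is defined by a predicate.

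*Preparing the gadgets.* Let $Z^1_\beta=Z_\beta$, and obtain $Z^{i+1}_\beta$ from $Z_\beta$ by replacing each exit $e$ by $Z^i_{\sigma(e)}$. For a tuple $s=(s_\beta)$ of systems, let $Z[s]$ result from a gadget $Z$ by replacing each exit $e$ by $s_{\sigma(e)}$.

Choose $s^0_\beta\in\theta_\beta$ and put $s^i_\beta=Z^i_\beta[s^0]\in\theta_\beta$. The root types of $s^{i+1}$ depend only on those of $s^i$. So, for some $N\ge1$, the root types of $s^N$ and $s^{2N}$ agree. With $s=s^N$, the system $Z^N_\beta[s]$ thus has the same root type as $s_\beta$.

Fix a derivation for each predicate that holds at this root. Unravel $Z_\beta^N$ to a depth exceeding these derivations, and continue below that depth in a copy of $Z^N_\beta$. The resulting finite gadget $Y_\beta$ has the same unravelling as $Z^N_\beta$. Call the exits in its tree part *active* and the others *passive*. The chosen derivations meet only active exits. Number the active exits, and let $n\ge1$ bound their number for all $\beta$.

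*The reduction.* From a gapped $n$-ary Horn system we build a graph $M$. It contains each $s_\beta$, and a copy $Y_{\beta,r}$ of $Y_\beta$ for each sort $\beta$ and rule $r$. The *$\beta$-targets* of a variable $x$ are

- the root of $s_\beta$, if $x$ is an axiom,
- the roots of all $Y_{\beta,r}$ such that $r$ has head $x$, if there is such a rule, and
- the $\beta$-targets of the goal, if $x$ is dead.

Replace the $i$-th active exit $e$ of $Y_{\beta,r}$ by the $\sigma(e)$-targets of the $i$-th premise of $r$. Replace each passive exit $e$ by the $\sigma(e)$-targets of the goal. Call $M$ *correct* if the root of every $Y_{\beta,r}$ is in $\theta_\beta$. Correctness can be decided in logarithmic space with tame oracles.

*If the goal is derivable, then $M$ is correct.* Annotate the nodes of $s_\beta$ with their types, and the nodes of $Y_{\beta,r}$ with their types in $Y_\beta[s]$. All $\beta$-targets receive the root type of $s_\beta$, so this is an annotation. The nodes of $s_\beta$ are founded.

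We can follow a derivation in $Y_\beta[s]$ until it meets an exit, and continue at a founded target. Hence the root of $Y_{\beta,r}$ is founded if every active exit has a founded target. All nodes of $Y_{\beta,r}$ are founded if every exit has one.

By induction on derivations, every derivable variable has a founded target of each sort. This includes the goal, and so it covers the passive exits and the dead variables. Induction along the order of the variables now shows that all nodes are founded. By Lemma 2, $M$ is correct.

*Conclusion.* If $M$ were incorrect whenever the goal is underivable, Lemma 7 would make $\mathrm{MC}(\varphi)$ P-hard. So there is a gapped system whose goal is underivable and whose graph $M$ is correct.

Call $Y_{\beta,r}$ *false* if the head of $r$ is underivable. All targets of underivable variables, including the goal, are roots of false copies. In each false copy, at most two exits belong to derivable premises. Give each such exit $e$ a fresh copy of $c_e$ in place of its targets. By correctness and (R), no class changes.

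Now unfold a false copy of sort $\beta$, following exits into their targets. The resulting tree is bisimilar to a finite member of $\theta_\beta$. It is composed of unravelled gadgets $Z_{\beta'}$ and unravelled systems $c_e$. An active exit occurs only once in the unravelling of its gadget $Y_{\beta'}$, so each unravelled gadget has at most two exits replaced by some $c_e$. Let $\mathcal F_{\beta'}$ consist of the subtrees, in all these trees, at which a gadget $Z_{\beta'}$ begins. This is the required sparse solution. ∎

### 4.3 From path tests to simulations

We next show that, inside a tame class, finitely many nested path tests suffice to obtain a simulation.

Fix a finite directed graph $Q$, and let each letter $\gamma$ come with two sets $\mathrm{ok}(\gamma),\mathrm{req}(\gamma)\subseteq Q$. We apply this notation to nodes via their labels. For a map $S$ from nodes to subsets of $Q$, put
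$$\partial S(v)=\{q\in\mathrm{ok}(v)\mid\text{for each child $w$ of $v$, some successor of $q$ is in }S(w)\}.$$
Let $\mathrm{Sim}$ be the greatest map with $\mathrm{Sim}\subseteq\partial\,\mathrm{Sim}$. A system is *safe* if $\mathrm{req}(v)\subseteq\mathrm{Sim}(v)$ at all reachable nodes.

We approximate $\mathrm{Sim}$ by maps $S_j$. Let $S_0=\mathrm{ok}$. Let $q\in S_{j+1}(v)$ if, for every finite path $v=v_0,\dots,v_r$, there is a path $q=q_0,\dots,q_r$ in $Q$ with $q_h\in\partial S_j(v_h)$ for all $h$.

**Lemma 9.**

- *(a) $\mathrm{Sim}\subseteq S_{j+1}\subseteq\partial S_j\subseteq S_j$.*
- *(b) If the sets $\mathrm{ok}(v)$ are PDL-definable, then so is the property $q\in S_j(v)$.*
- *(c) Deleting subtrees from a tree can only enlarge $S_j$ at the remaining nodes.*
- *(d) Turn some nodes $w$ of a tree into leaves with ok-set $S_i(w)$. Then the new sets satisfy $S'_j(v)\supseteq S_{i+j}(v)$.*

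*Proof.* (a) The trivial path gives $S_{j+1}\subseteq\partial S_j$. The inclusions $\mathrm{Sim}\subseteq S_j$ and $S_{j+1}\subseteq S_j$ follow by induction. The last inclusion is clear for $j=0$. For $j\ge1$, let $q\in\partial S_j(v)\subseteq\partial S_{j-1}(v)$. A path $v,v_1,\dots$ is matched by moving to a successor of $q$ in $S_j(v_1)$ and continuing from there.

(b) A finite automaton with tests for $\partial S_j$ can follow a path and maintain the set of possible $q_h$. The property $q\in S_{j+1}(v)$ says that this set never becomes empty.

Parts (c) and (d) follow by induction on $j$. In (d), use $\partial S_{i+j}(w)\subseteq S_i(w)$ at the new leaves. ∎

**Lemma 10.** *For every tame class $K$ there is a number $k$ with the following property. If $\Delta\in K$ is a finite tree with $\mathrm{req}\subseteq S_k$ at all nodes, then $K$ contains a safe finite system $Z$ with $\mathrm{Sim}(Z)\supseteq S_k(\Delta)$.*

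*Proof.* Any larger $k$ then works as well. We use induction on $d$ to prove the lemma, for all alphabets and all $K$, for trees whose non-leaf nodes satisfy $|Q\setminus\mathrm{req}|<d$. The case $d=|Q|+1$ is the full statement. For $d=0$, the tree is a leaf and $k=0$ works.

Assume the statement for $d$, and let $K$ be given. Write $[v]$ for the $\sim_K$-class of $v$. Call a pair $(\theta,S)$, consisting of a class and a subset of $Q$, *realizable* if $\theta$ contains a safe finite system $Z$ with $\mathrm{Sim}(Z)\supseteq S$.

*Auxiliary classes.* We introduce a new alphabet with two kinds of letters.

- *Inner letters* are tuples $(\gamma,S^0,S^1,S^2)$ with $\mathrm{req}(\gamma)\subseteq S^2\subseteq S^1\subseteq S^0\subseteq Q$. Their ok-set is $\mathrm{ok}(\gamma)$ and their req-set is $S^0$.
- *Exit letters* are tuples $(\theta,U,V)$ with $V\subseteq U\subseteq Q$. Their ok-set is $U$ and their req-set is empty. At an exit we put $S^0=S^1=S^2=V$.

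For a pair $(\theta,S)$ and a set $E$ of exit letters, let $K(\theta,S,E)$ consist of the finite systems whose reachable part satisfies the following conditions.

1. It is a gadget with exit letters from $E$, and $S^2=S$ at its root.
2. Projecting inner letters to $\Gamma$, and replacing each exit $(\theta',U,V)$ by a member of $\theta'$, gives a member of $\theta$.
3. Let $l\in\{1,2\}$, let $v_0,\dots,v_r$ be a path from a non-exit to an exit, and let $q_0\in S^l(v_0)$. Then $Q$ has a path $q_0,\dots,q_r$ with $q_h\in\partial S^{l-1}(v_h)$ for $h<r$ and $q_r\in S^l(v_r)$.

Conditions 1 and 3 are PDL-definable, the latter as in Lemma 9(b). Given condition 1, condition 2 has the form $C^{-1}\theta$. Here $C$ has the hole as its root and contains one representative of each class. An exit letter is renamed to the root label of its representative, and its Out-set consists of the children of that root.

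These finitely many classes are therefore tame. Let $k'$ work for all of them in the induction hypothesis. Let $\kappa$ be the number of sets of pairs $(\theta,S)$, and put $k=\kappa(k'+2)+1$.

*Claim.* Take the unravelling of a safe member of $K(\theta,S,E)$, and lower the ok-set from $U$ to $V$ at no more than two exits. Then $\mathrm{Sim}\supseteq S^2$ at all nodes.

We show by induction on $l\le2$ that a node with at most $l$ lowered exits below it has $\mathrm{Sim}\supseteq S^l$. This is clear for exits. For non-exits with no lowered exit below them, it follows from safety. Otherwise take a path to a lowered exit, and match it by condition 3. Every child that branches off this path has at most $l-1$ lowered exits below it, and so has $\mathrm{Sim}\supseteq S^{l-1}$. Going backwards along the path gives $q_h\in\mathrm{Sim}(v_h)$ for all $h$. This proves the claim.

*The induction step.* Let $\Delta$ be a finite tree with $\mathrm{req}\subseteq S_k$ everywhere and $|Q\setminus\mathrm{req}|\le d$ at non-leaves. We show by a second induction, on the size of $\Delta$, that $([\Delta],S_k(\Delta))$ is realizable. So we may assume this for all proper subtrees.

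Let $B_j=\{([v],S_j(v))\mid v\text{ is a non-root node of }\Delta\}$. Two of the $\kappa+1$ indices $0,\,k'+2,\dots,\kappa(k'+2)$ give the same set. Hence there are $i$ and $j$ with
$$i+k'\le j,\qquad j+2<k,\qquad B:=B_i=B_{j+2}.$$
We build a gadget family with sorts $B$, where the sort $(\theta,S)$ has class $\theta$. Let $E$ consist of the exit letters $e=(\theta,U,V)$ such that $(\theta,U)\in B$ and $(\theta,V)$ is realizable. Put $\sigma(e)=(\theta,U)$, and let $c_e$ realize $(\theta,V)$.

Call a node $w$ *settled* if $S_j(w)=S_k(w)$. All leaves are settled. For $\beta=(\theta,S)\in B$, choose a non-root node $v$ with $\beta=([v],S_{j+2}(v))$. If $v$ is settled, then $\beta$ is realizable by the second induction, and we take a realizing system as an exit-free gadget $Z_\beta$.

Otherwise, cut the subtree of $v$ at its topmost settled nodes. Each such node $w$ becomes an exit with letter $([w],S_i(w),S_j(w))$. This letter is in $E$, by $B=B_i$ and the second induction. Each node $u$ above the cut, with label $\gamma$, receives the letter $(\gamma,S_j(u),S_{j+1}(u),S_{j+2}(u))$. The resulting tree has three properties.

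- It belongs to $K(\theta,S,E)$. Condition 3 follows from the definition of $S_{j+1}$ and $S_{j+2}$, since $S_j=S_{j+1}=S_{j+2}$ at settled nodes.
- At a non-exit $u$, the old req-set is contained in $S_k(u)$, which is a proper subset of the new req-set $S_j(u)$. So the new req-set misses fewer than $d$ elements.
- By Lemma 9(d), its sets satisfy $S'_{k'}(u)\supseteq S_{i+k'}(u)\supseteq S_j(u)$.

The hypothesis for $d$ thus yields a safe member of $K(\theta,S,E)$. Let $Z_\beta$ be its reachable part, with inner letters projected to $\Gamma$. By condition 2 we have obtained a gadget family.

Apply Lemma 8, and consider a member of $\mathcal F_\beta$. It is composed of unravelled gadgets and unravelled systems $c_e$. Assign to each node the set $\mathrm{Sim}$ computed within its own piece. In doing so, give an exit the ok-set $V$ if it was replaced by $c_e$, and $U$ otherwise.

By the claim and the choice of the realizing systems, each node's set contains its req-set. Moreover, the root of a piece of sort $(\theta',U)$ gets a superset of $U$, and the root of $c_e$ gets a superset of $V$. So the assignment $S^*$ satisfies $S^*\subseteq\partial S^*$ also across the borders of the pieces, and $S^*\subseteq\mathrm{Sim}$. By Lemma 8, every $\beta\in B$ is therefore realizable.

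Finally, replace each child $v$ of the root of $\Delta$ by a system realizing $([v],S_{j+2}(v))$. By (R), the class of the root is unchanged. Its set $\mathrm{Sim}$ contains
$$\partial S_{j+2}(\Delta)\supseteq S_{j+3}(\Delta)\supseteq S_k(\Delta)\supseteq\mathrm{req}(\Delta).$$
Hence $([\Delta],S_k(\Delta))$ is realizable. ∎

### 4.4 Merging indistinguishable systems

**Proof of Theorem 5.** Fix a program with a predicate for $\varphi$. Let $Q$ be its set of types, with the edge relation $\to$.

Call a nonempty set $A\subseteq Q$ *inseparable* if, for every finite set of PDL formulas, there are systems $M_a$ ($a\in A$) of root type $a$ that all agree on these formulas. All types in such a set have the same label.

For each nonempty set that is not inseparable, choose a finite set of formulas witnessing this. Let $\Psi$ be the union of these sets. For a node $v$ of any system, let $A(v)$ be the set of root types of all systems that agree with $v$ on $\Psi$. Then $A(v)$ is inseparable and contains the type of $v$. Also, "$A(v)=A$" is a Boolean combination of formulas from $\Psi$.

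It therefore suffices to show that *the types in each inseparable set agree on $\varphi$*. For then $\varphi$ is equivalent to the PDL statement that $A(v)$ contains a type satisfying $\varphi$.

*Derivations that fit all types.* Let $\Gamma'$ consist of the pairs $(a,A)$ with $A$ inseparable and $a\in A$. Let $\rho(a,A)$ be the label of $a$, and put $\mathrm{ok}(a,A)=A$ and $\mathrm{req}(a,A)=\emptyset$. Every system becomes a system over $\Gamma'$ by labelling each node $v$ with its type and $A(v)$. Under this labelling, the type of $v$ is in $\mathrm{Sim}(v)$.

Write $Z\approx Z'$ if no context for $\rho$ separates $Z$ and $Z'$ with respect to $\mathrm{MC}(\varphi)$. By Lemma 3(b), there are finitely many $\approx$-classes, and they are tame. Let $k$ work for all of them in Lemma 10.

Consider a triple $I=(A,a,P)$ with $A$ inseparable, $a\in A$ and $P\in\mathrm{Next}(a)$. By Lemma 9(b), there are systems $M_b$ ($b\in A$) of root type $b$ that agree on the set $S_{k+1}$ at their roots. Since $b\in S_{k+1}(M_b)$, we get
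$$A\subseteq S_{k+1}(M_a)\subseteq\partial S_k(M_a).$$

Choose a child $w$ of the root of $M_a$ at which $P$ holds. Let $\Delta_I$ be a finite subtree of the unravelling of $w$, labelled over $\Gamma'$, that has the same root and contains a derivation of $P$. By Lemma 9(c), every $b\in A$ has a successor in $S_k(\Delta_I)$. Lemma 10 yields a finite system $Z_I\approx\Delta_I$ such that

> (†) every $b\in A$ has a successor in $\mathrm{Sim}(Z_I)$.

Let $R(A)$ be the set of roots of the systems $Z_I$ whose index $I$ has first component $A$.

*One system for all types.* Let $W$ be the disjoint union of the $Z_I$, together with a new node $h_A$ for each inseparable $A$. Add edges to all of $R(A)$ from $h_A$ and from every node with a letter of the form $(a,A)$. Rename the labels by $\rho$, and give $h_A$ the common label of the types in $A$.

We next build a bisimilar graph $W'$, in which each node is *tagged* with a letter of $\Gamma'$ and labelled by its image under $\rho$. Its nodes are

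- the pairs $(h_A,b)$ with $b\in A$, tagged $(b,A)$,
- the pairs $(v,b)$, where $v$ is a node of some $Z_I$ with letter $(a,A)$ and $b\in\mathrm{Sim}(v)$, tagged $(b,A)$, and
- the nodes of one further copy $Z_I^\circ$ of each $Z_I$, tagged with their own letters.

There is an edge from $(v,b)$ to $(v',b')$ if $(v,v')$ is an edge of some $Z_I$ and $b\to b'$. The copies $Z_I^\circ$ keep their edges. In addition, every node tagged $(b,A)$ has edges to all of
$$\mathrm{Out}(b,A)=\{(r,b')\mid r\in R(A),\ b'\in\mathrm{Sim}(r),\ b\to b'\}\ \cup\ \{\text{root of }Z^\circ_{(A,b,P)}\mid P\in\mathrm{Next}(b)\}.$$
Here $\mathrm{Sim}$ is always computed within the $Z_I$.

The natural projection from $W'$ to $W$ maps edges to edges. Conversely, edges inside the $Z_I$ lift by the definition of $\mathrm{Sim}$, and the added edges of $W$ lift by (†). So the projection is a bisimulation. For fixed $A$, all nodes $(h_A,b)$ thus agree on $\varphi$.

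Now replace the copies $Z_I^\circ$ by the trees $\Delta_I$, one at a time. The nodes of $\Delta_I$ are tagged with their letters and receive the corresponding edges to the sets $\mathrm{Out}$. At each step the rest of the graph, rooted at any $(h_A,b)$, is a context for $\rho$. Since $Z_I\approx\Delta_I$, the truth of $\varphi$ at these nodes does not change. Call the final graph $W''$.

Let $g$ map each node of $W''$ to the first component of its tag. This is an annotation. For edges into pairs $(v',b')$, the condition holds by construction. The edges of $\Delta_I$ connect actual types of parents and children. The root of $\Delta_{(A,b,P)}$ carries the type of a child of a node of type $b$.

Moreover, every node is founded. A node tagged $(b,A)$ has, for each $P\in\mathrm{Next}(b)$, the root of $\Delta_{(A,b,P)}$ as a child, and this tree provides a $g$-derivation of $P$. Every predicate in $\mathrm{True}(b)$ has a rule whose test holds in $b$ and whose premises lie in $\mathrm{Next}(b)$.

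By Lemma 2, $\varphi$ holds at $(h_A,b)$ in $W''$ iff it holds in the type $b$. As the former does not depend on $b\in A$, all types in $A$ agree on $\varphi$. ∎

## 5 Beyond the Continuous Fragment

Let $\mathrm{WF}=\mu X.\neg\Diamond\neg X$ be the CTL property that every path ends. We show that conjunction with WF affects both parts of the result: the absence of intermediate complexities, and the description of NL by a standard logic.

Let $\mathbb A$ be a finite set with constants and partial binary operations. Label each node by a constant or an operation, and by a side, left or right. A system is *valid* if it satisfies WF and its reachable nodes can be given values in $\mathbb A$ such that

- each constant node has that constant as its value, and
- each operation node has children of both sides, and applying its operation to *any* left child and right child is defined and yields its value.

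Validity has the form $\mathrm{WF}\land\psi$ with $\psi$ continuous. Use predicates $V_a$ for $a\in\mathbb A\cup\{\bot\}$, derived from the constants by
$$V_{f(a,b)}\leftarrow f\land\Diamond(\mathit{left}\land V_a)\land\Diamond(\mathit{right}\land V_b),$$
where undefined results count as $\bot$. The formula $\psi$ says that each reachable node satisfies exactly one of these predicates, and that this is not $V_\bot$.

**Theorem 11.** *Let all operations of $\mathbb A$ be total, and let $a\in\mathbb A$. Then $\mathrm{MC}(\mathrm{WF}\land\psi\land V_a)$ is at least as hard as testing whether a circuit over $\mathbb A$ evaluates to $a$. It is decidable in logarithmic space with oracles for reachability and for evaluating such circuits.*

*Proof.* A circuit becomes a valid system by making a left and a right copy of each gate. For the upper bound, test that the reachable part is acyclic and that its operation nodes have children of both sides. Keep only the first left and first right child of each operation node, and evaluate the resulting circuit. Then check all local conditions in the original system, and the value of the root. ∎

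For $(\mathbb Z_2,+,0,1)$, circuit evaluation amounts to counting paths modulo two. The resulting problem is ⊕L-hard and in NC². It is thus not in NL unless ⊕L ⊆ NL, and not P-hard unless NC = P.

**Theorem 12.** *There is a continuous $\psi$ such that $\mathrm{MC}(\mathrm{WF}\land\psi)$ is in NL, although no PDL formula agrees with $\mathrm{WF}\land\psi$ on finite trees.*

On finite trees, PDL subsumes both CTL\* and PDL with the repeat operator. So these logics cannot express the property either.

*Proof.* Let $\mathbb A=\mathbb Z_2^2$, and call $|(s,t)|=s+t$ the *weight* of $(s,t)$. The constants are $(0,0)$ and $(0,1)$. The partial operations are
$$(s,m)\circ(m,t)=(s,t),\qquad[\epsilon](x,y)=(|x|,|y|)\ \text{ if }|x|+|y|=\epsilon\qquad(\epsilon\in\mathbb Z_2).$$
We take $\psi$ as above.

*Upper bound.* It suffices to test acyclicity, compute candidate values that are right on valid systems, and check them locally. Form an undirected graph with vertices $\mathrm{in}(v)$ and $\mathrm{out}(v)$ for each reachable node $v$.

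For a $\circ$-node $v$ with left child $l$ and right child $r$, add edges of weight $0$ from $\mathrm{in}(v)$ to $\mathrm{in}(l)$, from $\mathrm{out}(l)$ to $\mathrm{in}(r)$, and from $\mathrm{out}(r)$ to $\mathrm{out}(v)$. For any other node, the label determines its weight, and we join $\mathrm{in}(v)$ and $\mathrm{out}(v)$ by an edge of that weight.

In a valid system, colour $\mathrm{in}(v)$ and $\mathrm{out}(v)$ with the two components of the value of $v$. Each edge weight is then the sum of the colours of its ends. So all walks from $\mathrm{in}(v)$ to $\mathrm{out}(v)$ have the weight of $v$, and such a walk exists by induction. Hence weights can be computed by reachability queries.

To obtain the first component, descend to the left through $\circ$-nodes. At a constant it is $0$. At an $[\epsilon]$-node it is the weight of a left child.

*Inexpressibility.* We define equivalences $\equiv_k$ on trees and $\simeq_k$ on forests. All forests are $\simeq_0$-equivalent. Two trees are $\equiv_k$-equivalent if they have the same root symbol and $\simeq_k$-equivalent forests of left children and of right children. Two forests are $\simeq_{k+1}$-equivalent if each path from a root of one is matched in the other by a path with the same turns and $\equiv_k$-equivalent nodes. These equivalences get finer as $k$ grows. By induction, $\equiv_k$-equivalent trees whose roots have the same side agree on PDL formulas with at most $k$ nested modalities.

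We construct nonempty forests $\Phi_0\simeq_k\Phi_1$ of valid trees, where all trees in $\Phi_w$ have weight $w$. For $k=0$, take the two constants. Given such forests for $k$, define forests of valid trees with value $(s,t)$ by
$$F^0_{s,t}=\{[s+t](\Phi_s,\Phi_t)\},\qquad F^{j+1}_{s,t}=\{F^j_{s,m}\circ F^j_{m,t}\mid m\in\mathbb Z_2\}.$$
By induction on $j$, we have $F^j_{s,t}\simeq_kF^j_{s+1,t+1}$.

Next, for $j\le k$, all four forests $F^j_{s,t}$ are $\simeq_j$-equivalent. Suppose this holds for some $j<k$. Then all trees of stage $j+1$ are $\equiv_j$-equivalent. A path in $F^j_{s,m}\circ F^j_{m,t}$ that first turns left is matched in $F^{j+1}_{s',t'}$ by choosing $m'=m+s+s'$. If it first turns right, choose $m'=m+t+t'$.

In particular, all trees of stage $k+1$ are $\equiv_k$-equivalent. Put $\Phi'_w=\bigcup_{s+t=w}F^{k+1}_{s,t}$. A path that first turns left has an identical continuation in the tree obtained by changing $t$. For a right turn, change $s$. Either change flips the weight, so $\Phi'_0\simeq_{k+1}\Phi'_1$.

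Finally, $[0](\Phi_0,\Phi_0)$ is valid and $[0](\Phi_0,\Phi_1)$ is not, although the two trees are $\equiv_k$-equivalent. ∎

## 6 Conclusion

We have determined the data complexity of every continuous μ-calculus formula. Unless NL = P, the continuous properties that share the space-efficient model checking of CTL are exactly those expressible in PDL. The gap below NL extends to the whole μ-calculus, whereas conjunction with one CTL property already produces the new cases of Section 5.

Several questions remain.

- Our P-hardness proof makes polynomially many non-adaptive queries. We do not know whether many-one reductions always suffice.
- Is every μ-calculus formula either in NC or P-hard? By Theorem 11, a positive answer would give the same dichotomy for circuit evaluation over all finite algebras with binary operations. Dichotomies of this kind are known for monoids [1] and semirings [6].
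- It would be interesting to classify the universal fragment of the μ-calculus, and continuous formulas with past modalities. Lemma 8 does not apply to either.

## References

1. M. Beaudry, P. McKenzie, P. Péladeau, D. Thérien. Finite monoids: from word to circuit evaluation. *SIAM J. Comput.* 26(1), 1997.
2. M. Bojańczyk, I. Walukiewicz. Forest algebras. In *Logic and Automata*, 2008.
3. F. Carreiro, A. Facchini, Y. Venema, F. Zanasi. The power of the weak. *ACM Trans. Comput. Log.* 21(2), 2020. arXiv:1809.03896.
4. F. Carreiro, Y. Venema. PDL inside the μ-calculus: a syntactic and an automata-theoretic characterization. In *Advances in Modal Logic*, 2014.
5. G. Fontaine. Continuous fragment of the mu-calculus. In *CSL*, 2008.
6. M. Ganardi, D. Hucke, D. König, M. Lohrey. Circuits and expressions over finite semirings. *ACM Trans. Comput. Theory* 10(4), 2018.
7. S. Goldwasser, Y. T. Kalai, G. N. Rothblum. Delegating computation: interactive proofs for muggles. *J. ACM* 62(4), 2015.
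8. R. Greenlaw, H. J. Hoover, W. L. Ruzzo. *Limits to Parallel Computation: P-Completeness Theory.* Oxford University Press, 1995.
9. K. Henckell. Pointlike sets: the finest aperiodic cover of a finite semigroup. *J. Pure Appl. Algebra* 55, 1988.
10. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17(5), 1988.
11. A. Kara, V. Weber, M. Lange, T. Schwentick. On the hybrid extension of CTL and CTL⁺. In *MFCS*, 2009. arXiv:0906.2541.
12. D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47(3), 1988.
13. O. Kupferman, M. Y. Vardi, P. Wolper. An automata-theoretic approach to branching-time model checking. *J. ACM* 47(2), 2000.
14. C. Lund, L. Fortnow, H. Karloff, N. Nisan. Algebraic methods for interactive proof systems. *J. ACM* 39(4), 1992.
15. C. Lutz, L. Sabellek. A complete classification of the complexity and rewritability of ontology-mediated queries based on the description logic EL. *Artif. Intell.* 308, 2022.
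16. M. Otto. Eliminating recursion in the μ-calculus. In *STACS*, 1999.
17. J. Rooduijn, Y. Venema. Filtration and canonical completeness for continuous modal μ-calculi. In *GandALF*, 2021.
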